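# SPLITTING OF TENSOR PRODUCTS FROM THE DOUBLE COMMUTANT THEOREM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We derive Ge's splitting theorem for the tensor product of a finite factor with a von Neumann algebra from the double commutant theorem, by evaluating one linear mapping on two families of operators. The second algebra need not be finite.

## 1. Introduction

An algebra of $n\times n$ matrices with operator entries that contains all the numerical matrices is determined by its entries, since multiplication by matrix units extracts them. A factor of type $\mathrm{II}_1$ is not spanned by matrix units, but L. Ge [G1, G2] proved that the conclusion persists. We give a short proof of his result in the following form.

**Theorem A.** *Let $\mathcal M$ be a finite factor and $\mathcal R$ any von Neumann algebra. Every von Neumann algebra $\mathcal S$ with $\mathcal M\otimes I\subseteq\mathcal S\subseteq\mathcal M\bar\otimes\mathcal R$ equals $\mathcal M\bar\otimes\mathcal R_0$ for some von Neumann subalgebra $\mathcal R_0$ of $\mathcal R$.*

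No separability or countable decomposability is assumed. The main theorem of [G1] is the case in which $\mathcal R$ is finite. Its proof there combines Popa's irreducible hyperfinite subfactors, Schwartz projections, the uniqueness of trace-preserving conditional expectations, and Tomiyama's slice-map theorem [To]. Ge and Kadison [G-K] later treated factors of every type, and Strătilă and Zsidó [S-Z] generalized their result. Our contribution is therefore the proof, not the statement.

The shortest earlier proof known to us is that of Chifan and Das [C-D, Section 3]. It takes the trace-preserving normal conditional expectation $E$ onto $\mathcal S$ and finds $\mathcal R_0$ as $E(I\otimes\mathcal R)$. That argument is brief once one has a faithful normal trace on $\mathcal M\bar\otimes\mathcal R$, the theorem that produces $E$ ([U]; Theorem D of [G1]), and the relative commutant of $\mathcal M\otimes I$. A finite $\mathcal R$ with no faithful normal state calls for a further reduction.

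The proof below needs none of these ingredients. It involves no averaging, and it uses neither the slice-map theorem nor the commutation theorem for tensor products. All it uses of $\mathcal R$ and $\mathcal S$ is that they equal their double commutants. In particular, it applies when no conditional expectation onto $\mathcal S$ exists. Both inclusions in Theorem A come from the two-line computation in Proposition B.

## 2. Method and a preliminary result

We take for granted the double commutant theorem, the existence of a faithful normal tracial state $\tau$ on $\mathcal M$, and the fact that $\mathcal M\bar\otimes\mathcal R$ may be formed in any faithful normal representations of the two algebras [K-R]. This section fixes notation and records three elementary facts before proving Proposition B.

Let $\mathcal H$ be the completion of $\mathcal M$ for the inner product $\langle a,b\rangle=\tau(b^*a)$, and let $J$ be the conjugate-linear isometry extending $a\mapsto a^*$. For $a,b$ in $\mathcal M$, define bounded operators on $\mathcal H$ by

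$$\lambda_a c=ac,\qquad \rho_b c=cb,\qquad \theta_{a,b}\,c=\tau(bc)\,a\qquad(c\in\mathcal M).$$

We represent $\mathcal M$ on $\mathcal H$ by $\lambda$, and $\mathcal R$ on a Hilbert space $\mathcal K$. An operator $T$ on $\mathcal H$ acts on $\mathcal H\otimes\mathcal K$ as $T\otimes I$, which we also write as $T$.

**(i) Coefficients.** Define $V_a:\mathcal K\to\mathcal H\otimes\mathcal K$ by $V_ak=a\otimes k$. Put $W_a=(V_{a^*})^*$, so that $W_a(c\otimes k)=\tau(ac)k$. With $V=V_1$ and $W=W_1$, we have

$$\lambda_aV=\rho_aV=V_a,\qquad W\lambda_a=W\rho_a=W_a,\qquad \theta_{a,b}=V_aW_b. \tag{1}$$

Suppose that $Z\in\mathcal B(\mathcal H\otimes\mathcal K)$ commutes with $\lambda(\mathcal M)$ or with $\rho(\mathcal M)$. Moving $\lambda_a$ or $\rho_a$ across $Z$ shows that

$$Z_a:=WZV_a=W_aZV. \tag{2}$$

We call these operators on $\mathcal K$ the *coefficients* of $Z$. They are slices in the sense of [To]; on $\mathcal M\bar\otimes\mathcal R$, they are the ones used in [G1]. From (2),

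$$(Z_a)^*=(Z^*)_{a^*},\qquad (I\otimes C)_a=\tau(a)C\quad(C\in\mathcal B(\mathcal K)).$$

**(ii) Transposes.** For $T$ in $\mathcal B(\mathcal H)$, let $T^t=JT^*J$. This is the transpose of $T$ for the symmetric bilinear form $\langle\xi,J\eta\rangle$, which extends $(c,d)\mapsto\tau(cd)$. The mapping $T\mapsto T^t$ is linear and ultraweakly continuous, since $\langle T^t\xi,\eta\rangle=\langle TJ\eta,J\xi\rangle$. The identities $\tau(acb\cdot d)=\tau(c\cdot bda)$ and $\tau(bc)\tau(ad)=\tau(c\cdot\tau(ad)b)$ give

$$(\lambda_a\rho_b)^t=\lambda_b\rho_a,\qquad \theta_{a,b}^{\,t}=\theta_{b,a}. \tag{3}$$

**(iii) Density.** *Each of the families $\{\theta_{a,b}\}$ and $\{\lambda_a\rho_b\}$ spans an ultraweakly dense subspace of $\mathcal B(\mathcal H)$.*

The norm closure of the first span contains all operators of finite rank. The second span is a unital $*$-algebra. By the classical relation $\rho(\mathcal M)'=\lambda(\mathcal M)$ of Murray and von Neumann, its commutant is the center of $\lambda(\mathcal M)$, which is $\mathbb CI$. The double commutant theorem now gives its density.

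(For completeness, we recall the usual proof of that relation. Let $P\in\rho(\mathcal M)'$ and $Q\in\lambda(\mathcal M)'$. With $\mathcal K=\mathbb C$, (2) says that $P^*1=JP1$ and $Q^*1=JQ1$. Hence $\langle PQ1,1\rangle=\langle Q1,JP1\rangle=\langle P1,JQ1\rangle=\langle QP1,1\rangle$. Replacing $P$ by $\lambda_bP\lambda_a$ gives $\langle(PQ-QP)a,b^*\rangle=0$. Thus $P\in\lambda(\mathcal M)''=\lambda(\mathcal M)$.)

**Proposition B.** *Let $X,Y\in\mathcal B(\mathcal H\otimes\mathcal K)$, where $X$ commutes with $\rho(\mathcal M)$ and $Y$ commutes with $\lambda(\mathcal M)$. Then $X$ commutes with $Y$ if and only if every coefficient of $X$ commutes with every coefficient of $Y$.*

*Proof.* The linear mapping

$$F(T)=W\,(XTY-YT^tX)\,V\qquad(T\in\mathcal B(\mathcal H))$$

is ultraweakly continuous, since $T\mapsto T\otimes I$ and $T\mapsto T^t$ are. By (1), (2) and (3),

$$
\begin{aligned}
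F(\lambda_a\rho_b)&=W\rho_b\,XY\,\lambda_aV-W\lambda_b\,YX\,\rho_aV=W_b(XY-YX)V_a,\\
F(\theta_{a,b})&=WXV_a\,W_bYV-WYV_b\,W_aXV=X_aY_b-Y_bX_a.
\end{aligned}
$$

Since $\mathcal M$ is dense in $\mathcal H$, the first line vanishes for all $a,b$ exactly when $XY=YX$. The second vanishes for all $a,b$ exactly when the coefficients commute. By (iii), each condition is equivalent to $F=0$. $\square$

## 3. The proof

*Proof of Theorem A.* Each $X$ in $\mathcal M\bar\otimes\mathcal R$ commutes with $\rho(\mathcal M)$, so its coefficients are defined. It also commutes with $I\otimes\mathcal R'$, so these coefficients commute with $\mathcal R'$ and lie in $\mathcal R$. By (i), the coefficients of the elements of $\mathcal S$ form a self-adjoint set. Let $\mathcal R_0\subseteq\mathcal R$ be the von Neumann algebra they generate.

Let $Y$ commute with $\mathcal M\otimes I$. Apply Proposition B, first with $X$ ranging over $\mathcal S$ and then with $X$ ranging over $I\otimes\mathcal R_0$:

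$$Y\in\mathcal S'\iff Y_b\in\mathcal R_0'\ \text{ for all }b\in\mathcal M\iff Y\in(I\otimes\mathcal R_0)'.$$

Every element of $\mathcal S'$ commutes with $\mathcal M\otimes I$. Therefore

$$\mathcal S'=(\mathcal M\otimes I)'\cap(I\otimes\mathcal R_0)'=(\mathcal M\bar\otimes\mathcal R_0)',$$

and $\mathcal S=\mathcal M\bar\otimes\mathcal R_0$ by the double commutant theorem. $\square$

Ge's answer to a question of Popa [P, Problem 4.5(1)] follows as in [G1]. For this application only, we use the standard facts that injectivity is independent of the representation and that a tensor product of two injective von Neumann algebras is injective.

**Corollary C.** *If $\mathcal M$ is the hyperfinite $\mathrm{II}_1$ factor and $\mathcal A$ is a maximal injective von Neumann subalgebra of a von Neumann algebra $\mathcal R$, then $\mathcal M\bar\otimes\mathcal A$ is maximal injective in $\mathcal M\bar\otimes\mathcal R$.*

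*Proof.* The algebra $\mathcal M\bar\otimes\mathcal A$ is injective. Suppose that $\mathcal S$ is injective and lies between it and $\mathcal M\bar\otimes\mathcal R$. Write $\mathcal S=\mathcal M\bar\otimes\mathcal R_0$ as above; then $\mathcal A\subseteq W\mathcal SV=\mathcal R_0$. If $\Phi$ is a projection of norm one from $\mathcal B(\mathcal H\otimes\mathcal K)$ onto $\mathcal S$, then $C\mapsto W\Phi(I\otimes C)V$ is one from $\mathcal B(\mathcal K)$ onto $\mathcal R_0$. Thus $\mathcal R_0$ is injective, and maximality gives $\mathcal R_0=\mathcal A$. $\square$
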